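# A Cartan formula for Ward's Lie graph homology model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward proved that commutative graph cohomology is computed by a complex $\mathsf L(g,n)$ of graphs labelled by Lie graph homology. The main step of his proof shows that a large subcomplex of a Feynman transform is acyclic. We replace that step by one commutator identity, a graph version of Cartan's formula for the Euler vector field. The identity gives a closed formula for a projector, which exhibits the middle term of Ward's exact sequence as a direct summand of an acyclic complex.

## 1. Introduction

We work over a field $k$ of characteristic zero. Let $\mathsf{GC}_2^{g,n}$ be the commutative graph complex of genus $g$ with $n$ labelled legs. Its graphs are connected, loop-free and at least trivalent. Edges are odd, the degree is $|E|-2g$, and the differential splits vertices.

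Let $F$ be the weak Feynman transform, in type $(g,n)$, of Lie graph homology with its Massey products. Let $Z\subset F$ be spanned by the graphs that have a vertex of degree $0$ carrying positive genus or a loop. Section 2 recalls the definitions. We reprove the main theorem of [W].

**Theorem 1** (Ward [W, Theorem 1.1]). *Let $g\ge1$. For every choice of Massey products, $Z$ is a subcomplex of $F$, and the natural maps form a short exact sequence of complexes of $S_n$-modules*
$$0\longrightarrow\Sigma^{2g}\mathsf{GC}_2^{g,n}\longrightarrow F/Z\longrightarrow\mathsf L(g,n)\longrightarrow0$$
*whose middle term is acyclic.*

**Previous proofs.** The acyclicity of $F$ follows from general properties of the Feynman transform [GK, W2]. The difficulty is to pass to $F/Z$.

Ward [W, Lemma 3.6] first checks that $Z$ is a subcomplex. He then filters it by $2|E|-t-z$, where $t$ counts loops and $z$ counts loops at vertices of degree $0$. He proves that the differential respects this filtration and determines the cases of equality. Finally he splits the associated graded complex and identifies each summand with coinvariants of labelled chains on a simplex. This takes a sign computation and a kernel computation. His lemma extends the commutative case, due to Chan, Galatius and Payne [CGP1, CGP2].

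The shortest argument I know for a statement of this kind is due to Payne and Willwacher [PW, §4]; see also [CLPW, §2]. It is written for $H^*(\overline{\mathcal M}_{g,n})$, which carries no higher operations. It uses the spectral sequence of the filtration by number of vertices. The associated graded complex is decomposed over loopless graphs into coinvariants of tensor products of one-vertex complexes, and the cohomology of those is computed.

**What is new.** The operation that trades a unit of genus for a loop appears in both [W] and [PW]. Our observation is that it should be *weighted by the genus of the vertex*. The resulting operator $h$ anticommutes exactly with the merging of two vertices of degree $0$, because genus is additive. This makes it easy to compute $D=\partial h+h\partial$ on the whole complex $F^*$. We find that
$$\pi=\prod_{j=1}^{g}\Bigl(1-\frac Dj\Bigr)$$
is a chain projector from $F^*$ onto $(F/Z)^*$.

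No spectral sequence, decomposition into summands or analysis of automorphism groups is needed for this. Even the fact that $Z$ is a subcomplex needs no separate check. The result is also stronger than Ward's lemma, since it gives an explicit equivariant splitting. To my knowledge the identity and the projector are new.

The new argument is Section 3. Section 4 deduces Theorem 1 and includes the standard proof that $F$ is acyclic. Thus Theorem 1 uses from the literature only the constructions needed to state it. Section 5, which is not needed for Theorem 1, recovers Ward's application to $\mathfrak{grt}_1$ in depth two.

## 2. The complexes

All complexes below are finite-dimensional. We work with contraction of edges and dualize at the end.

A *stable graph of type $(g,n)$* is a connected graph $\gamma$ with $n$ labelled legs and a genus $g(v)\ge0$ at each vertex, such that
$$2g(v)+\operatorname{val}(v)\ge3,\qquad b_1(\gamma)+\sum_v g(v)=g.$$
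Write $\det E(\gamma)$ for the top exterior power on its edges, each of degree $1$.

A *weak modular operad* $P$ [W2] consists of chain complexes $P(g,n)$ with $S_n$-actions, together with equivariant operations of degree $-1$,
$$\mu_\eta:\det E(\eta)\otimes P(\eta)\to P(g,n),\qquad P(\eta)=\bigotimes_{v}P(g(v),\operatorname{val}(v)).$$
There is one operation for each stable graph $\eta$ of type $(g,n)$ with at least one edge. For fixed $(g,n)$ put
$$C(P)=\bigoplus_{\gamma\text{ of type }(g,n)}\bigl(\det E(\gamma)\otimes P(\gamma)\bigr)_{\operatorname{Aut}\gamma},\qquad \partial=\partial_P+\sum_\eta\partial_\eta .$$
Here $\partial_P$ is the internal differential, and $\eta$ runs over the connected subgraphs with at least one edge. The map $\partial_\eta$ contracts $\eta$ to one vertex and labels it using $\mu_\eta$. Edges outside $\eta$ survive, possibly as loops. Signs follow the Koszul rule, and the axioms for $P$ say that $\partial^2=0$. The *weak Feynman transform* of $P$ is the dual complex $C(P)^*$.

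Let $A$ be the Lie graph complex, that is, the Feynman transform of the suitably shifted Lie operad. It is a dg modular operad, freely generated by elements of genus $0$, and its differential expands one vertex into an edge. Its homology is *Lie graph homology*,
$$H(g,n)=H_*(\Gamma_{g,n}),$$
where $\Gamma_{g,n}$ are the groups of [CHKV]. A *choice of Massey products* is an extension of the modular operad $H$ to a weak modular operad that is $\infty$-quasi-isomorphic to $A$. Such extensions exist by [W2]. Fix any one of them and put $F=C(H)^*$.

Being the homology of groups, $P=H$ has the following property.

> $(*)$ $P$ has zero differential and lies in degrees $\ge0$. Each $P(g,n)$ is spanned in degree $0$ by an invariant element $1$, and the one-edge operations send $1$'s to $1$.

Assume $(*)$. A *generator* of $C(P)$ is a graph with ordered edges and homogeneous vertex labels. Call a vertex *black* if its label has degree $0$, and take that label to be $1$. Call the other vertices *red*. Contracting $\eta$ produces a label of degree $|E(\eta)|-1$ plus the sum of the degrees of the labels in $\eta$. Hence:

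> $(**)$ The vertex produced by $\partial_\eta$ is black exactly when $\eta$ is a single edge whose ends are black.

For a generator $\gamma$ define
$$N(\gamma)=\sum_{v\text{ black}}\bigl(g(v)+\#\{\text{loops at }v\}\bigr).$$
Then $0\le N(\gamma)\le g$. Let $K\subset C(P)$ be the span of the generators with $N=0$. Let $K_{\rm red}\subset K$ be the span of those that have a red vertex.

For $P=H$, Ward's subspace $Z$ is the annihilator of $K$, so $F/Z=K^*$. His complex $\mathsf L(g,n)$ is the quotient of $F/Z$ by the all-black graphs [W, Definition 3.7]. Thus $\mathsf L(g,n)=K_{\rm red}^*$.

## 3. The identity and the projector

Let $P$ satisfy $(*)$. For a black vertex $v$ of positive genus, let $h_v$ lower $g(v)$ by one and attach a new loop at $v$, placed first in the order of the edges. The vertex remains stable and keeps the label $1$. Put
$$h=\sum_{v\text{ black}}g(v)\,h_v,\qquad D=\partial h+h\partial,$$
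where terms with $g(v)=0$ are omitted. The definition of $h$ commutes with isomorphisms of graphs and with relabelling of legs. So $h$ is a well-defined $S_n$-equivariant operator on $C(P)$.

**Lemma 2.** *For every generator $\gamma$,*
$$D\gamma=N(\gamma)\,\gamma+(\text{a combination of generators with smaller }N).$$

*Proof.* Each term of $D\gamma$ creates one loop and contracts one subgraph $\eta$ to a vertex $w$, in one order or the other. If $v$ is not a vertex of $\eta$, the odd operators $h_v$ and $\partial_\eta$ anticommute, so these terms cancel. The remaining terms are
$$g(v)\,\partial_\eta h_v\gamma\quad(v\text{ a black vertex of }\eta),\qquad g(w)\,h_w\partial_\eta\gamma\quad(w\text{ black}).$$
By $(**)$ there are three cases.

1. *The vertex $w$ is red.* Only terms of the first kind occur. The black vertices of such a term are the black vertices of $\gamma$ outside $\eta$, with their genera and loops unchanged. The vertex $v$ is not among them, so $N$ has dropped by at least $g(v)>0$.

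2. *The subgraph $\eta$ is the newly created loop.* Then $\partial_\eta h_v\gamma=\gamma$. These terms contribute $\sum_{v\text{ black}}g(v)\,\gamma$.

3. *The subgraph $\eta$ is an edge $e$ of $\gamma$ with black ends.* For an end $v$ of positive genus we have $\partial_eh_v\gamma=-h_w\partial_e\gamma$. Indeed, both sides are the same labelled graph, and on the left $\partial_e$ passes the new loop. So the terms belonging to $e$ add up to
$$\Bigl(g(w)-\sum_{v\text{ a vertex of }e}g(v)\Bigr)h_w\partial_e\gamma .$$
If $e$ joins two distinct vertices, the coefficient is $0$. If $e$ is a loop, the coefficient is $1$ and $h_w\partial_e\gamma=\gamma$. These terms therefore contribute $\gamma$ once for each loop at a black vertex.

Cases 2 and 3 add up to $N(\gamma)\gamma$. ∎

**Proposition 3.** *The operator $\pi=\prod_{j=1}^g(1-D/j)$ is an equivariant chain projector of $C(P)$ onto $K$, and it is homotopic to the identity. In particular, $K$ is a subcomplex and a direct summand with contractible complement.*

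*Proof.* Since $\partial^2=0$, the operator $D$ commutes with $\partial$, and so does $\pi$. Let $C_{\le j}$ be the span of the generators with $N\le j$. By Lemma 2, the factor $1-D/j$ maps $C_{\le j}$ into $C_{\le j-1}$. Applying the factors in the order $j=g,\dots,1$ shows that $\pi$ maps $C(P)$ into $C_{\le0}=K$. Lemma 2 also gives $DK=0$, so $\pi$ is the identity on $K$.

Finally, $1-\pi=Df(D)$ for a polynomial $f$. Hence $hf(D)$ is a homotopy between $1$ and $\pi$. ∎

*Remark.* The weights come from the classical proof of the Poincaré lemma. Write $t^a$ for a black vertex of genus $a$, and $dt$ for a loop. Merging black vertices is multiplication of forms, and contracting a loop is interior product with $t\,\partial/\partial t$. The operator $h$ is the de Rham differential $t^a\mapsto at^{a-1}dt$. Cases 2 and 3 above are Cartan's formula and the Leibniz rule.

## 4. Proof of Theorem 1

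The next lemma is known [GK, §5; W2], and [W] quotes it from these sources. We include the proof.

**Lemma 4.** *For $g\ge1$, the complex $C(H)$ is acyclic.*

*Proof.* An $\infty$-quasi-isomorphism gives a chain map between $C(H)$ and $C(A)$ that does not increase the number of edges. Its edge-preserving part applies an equivariant quasi-isomorphism at every vertex. Tensor products and coinvariants of finite groups are exact over $k$, so this part is a quasi-isomorphism for the internal differentials. By the five lemma and induction on the number of edges, the whole map is a quasi-isomorphism. It therefore suffices to treat $C(A)$.

Since $A$ is free, the label of a vertex is itself a labelled graph. Insert these graphs into the vertices. A generator of $C(A)$ becomes a labelled graph $G$ whose vertices have genus $0$ and whose edges are either *outer* (original and odd) or *inner* (inserted and even). Composition in $A$ is grafting, so
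$$\partial=\partial_A+\sum_{e\in E(G)}\iota_e .$$
Here $\iota_e$ turns $e$ from outer to inner, and is zero if $e$ is already inner. The term $\partial_A$ adds an edge to $G$.

Let $\varepsilon_e$ turn $e$ from inner to outer and place it first, with value zero if $e$ is already outer. The operators $\iota_e$ and $\varepsilon_e$ are interior and exterior multiplication, so $\iota_e\varepsilon_{e'}+\varepsilon_{e'}\iota_e=\delta_{ee'}$. With $\varepsilon=\sum_e\varepsilon_e$ we get
$$(\partial\varepsilon+\varepsilon\partial)G=|E(G)|\,G+(\text{graphs with more edges}).$$
Now $|E(G)|\ge b_1(G)=g\ge1$. So this null-homotopic chain map is triangular with nonzero diagonal, and is therefore invertible. Hence $C(A)$ is acyclic. ∎

*Proof of Theorem 1.* By Proposition 3, $K$ is a direct summand of the acyclic complex $C(H)$. So its annihilator $Z$ is a subcomplex of $F$, and $F/Z=K^*$ is acyclic.

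By $(**)$, a graph with a red vertex still has one after any contraction. Thus $K_{\rm red}$ is a subcomplex of $K$. The quotient $K/K_{\rm red}$ is spanned by the loop-free stable graphs whose vertices are all black and of genus $0$, graded by number of edges. Again by $(**)$, its differential is the sum of the single-edge contractions. Its dual is therefore $\Sigma^{2g}\mathsf{GC}_2^{g,n}$. Dualizing
$$0\to K_{\rm red}\to K\to K/K_{\rm red}\to0$$
gives the stated sequence. ∎

**Consequences.** The connecting map is an $S_n$-equivariant isomorphism
$$H^i(\mathsf L(g,n))\cong H^{i+1-2g}(\mathsf{GC}_2^{g,n}).\tag{1}$$
Willwacher's theorem $H^0(\mathsf{GC}_2)\cong\mathfrak{grt}_1$ [Wi] then gives
$$\bigoplus_{g\ge3}H^{2g-1}(\mathsf L(g,0))\cong\mathfrak{grt}_1,$$
where $\mathfrak{grt}_1$ is taken to be the direct sum of its weight spaces.

Next take $P$ to be the degree $0$ part of $H$. Then $C(P)$ is the augmented cellular chain complex of the tropical moduli space $\Delta_{g,n}$, and a graph with $e$ edges has dimension $e-1$ [CGP1, CGP2]. There are no red vertices, so Lemma 2 reads simply $D=N$. Proposition 3 and (1) give
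$$H^i(\mathsf L(g,n))\cong\widetilde H^{i}(\Delta_{g,n};k).$$
This is [W, Corollary 1.3]. The index $i+1$ there corresponds to grading cochains by number of edges.

## 5. The application in genus two

We now recover [W, Theorem 1.4] from (1). We use the same outside results as Ward, and the remaining computation is a geometric series.

Write $V_\Lambda=V\otimes_{S_n}\mathrm{sgn}$. In such a complex the legs are unlabelled and odd, so a graph is oriented by a word listing its edges and legs. A *strand* is a path whose interior vertices are black and trivalent, each with one leg. Reading along a strand with $a$ legs gives a word $T_a$ of length $2a+1$. Its reverse is $\overline T_a=(-1)^aT_a$.

Let $x^ay^bz^c$ denote the theta graph made of three strands between two trivalent vertices. It is oriented by $T_aT_bT_c$, with all strands read from the same end. Let $W_n$ be the space of homogeneous polynomials of degree $n$ in $x,y,z$, modulo the multiples of $x+y+z$ and the elements $\tau f-\operatorname{sgn}(\tau)f$ for $\tau\in S_3$. Let $\sigma_3,\sigma_5,\dots\in\mathfrak{grt}_1$ be the usual normalized elements of depth one, and let $\mathcal F$ be the depth filtration. We use three facts.

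* **(a)** For even $n$, these theta graphs identify the cohomology of $(\mathsf{GC}_2^{2,n})_\Lambda$ with $W_n$ [CCTW]. That paper allows loops. This makes no difference, since the loop-free graphs form a direct summand containing the theta graphs.
* **(b)** The rule $x^{r-1}y^{s-1}\mapsto\{\sigma_r,\sigma_s\}$, for odd $r,s\ge3$, defines an isomorphism $\bigoplus_{n\ge4\text{ even}}W_n\cong\mathcal F_2\mathfrak{grt}_1/\mathcal F_3\mathfrak{grt}_1$ [F].
* **(c)** The group $\Gamma_{0,n}$ is trivial, and for odd $s\ge3$ the module $H_{s-1}(\Gamma_{1,s})$ is the sign representation [CHKV, Proposition 2.7].

Let $s\ge3$ be odd, and consider a stable graph $\eta$ of type $(1,s)$ with at least one edge. Either $\eta$ is an $s$-gon with one leg at each vertex, or it has a vertex of genus $0$ with two legs. In the second case, equivariance and (c) force the degree $s-1$ output of $\mu_\eta$ to vanish.

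By Lemma 4, the edgeless graph labelled by a generator of $H_{s-1}(\Gamma_{1,s})$ is a boundary. So contracting the $s$-gon gives a generator $\alpha_s$. We orient the polygon by the word read around it, starting at a leg. As $s$ is odd, neither the starting leg nor the direction matters. Dually, the differential $d$ expands a vertex labelled $\alpha_s^*$ into the sum of all $(s-1)!/2$ labelled polygons, oriented in this way.

Let $r>s\ge3$ be odd and put $n=r+s-2$. Take a red vertex of genus $1$ labelled $\alpha_s^*$, with ordered half-edges $l_1,\dots,l_{s-2},u,w$. Join $u$ to $w$ by a strand with $r$ legs, and orient the result by $l_1\cdots l_{s-2}T_r$. This defines $\nu_{r,s}\in\mathsf L(2,n)_\Lambda$.

**Theorem 5** (Ward). *The rule $[\nu_{r,s}]/(s-2)!\mapsto\{\sigma_r,\sigma_s\}$ defines an isomorphism*
$$\bigoplus_{n\ge4\text{ even}}H^*(\mathsf L(2,n)_\Lambda)\cong\mathcal F_2\mathfrak{grt}_1/\mathcal F_3\mathfrak{grt}_1 .$$

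*Proof.* Only the red vertex of $\nu_{r,s}$ can be expanded, and every resulting graph is all-black. So $\nu_{r,s}$ is a cocycle in $\mathsf L(2,n)_\Lambda$. Its image under (1) is the class of $d\nu_{r,s}$, computed in $(F/Z)_\Lambda$.

Read one of the polygons starting at $u$. Its word is
$$u\,T_q\,w\,\overline T_p=(-1)^{q}\,T_qT_p\,uw,\qquad p+q=s-2.$$
Attaching the strand replaces $uw$ by $T_r$, which gives $(-x)^qy^pz^r$. Each value of $q$ occurs for $(s-2)!$ directed polygons, and each polygon has two directions. Using $z=-(x+y)$ once, we obtain in $W_n$
$$\frac{[d\nu_{r,s}]}{(s-2)!}=\frac{z^r}{2}\sum_{p+q=s-2}(-x)^qy^p=\frac{z^{r-1}}{2}\bigl(x^{s-1}-y^{s-1}\bigr)=x^{r-1}y^{s-1}.$$
Now apply (1), (a) and (b). ∎

Ward orders edges and legs separately, and uses $-\nu_{r,s}/(s-2)!$. Separating edges from legs in the polygon and in the strand contributes the sign $(-1)^{(s+1)/2+(r+1)/2}$. So his normalization differs from ours by a sign depending only on $n$, and the two statements are equivalent.
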